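\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ups}{\upsilon}
\newcommand{\vrho}{\varrho}
\newcommand{\brho}{{\bar\varrho}}
\newcommand{\adag}{a^\dag}
\newcommand{\badag}{\bar a^\dag}
\newcommand{\uq}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\uqbp}{U_q(\widehat{\mathfrak{b}}^+)}
\newcommand{\uqbm}{U_q(\widehat{\mathfrak{b}}^-)}
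\newcommand{\RE}{\mathsf{RE}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Boundary factorization from the reflection equation]{Boundary factorization for open spin chains from the reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transfer matrices of the closed XXZ chain split into two Baxter Q-operators as a result of a factorization of L-operators.
For open chains with diagonal boundaries, Cooper, Vlaar and Weston found the companion identity for K-operators and derived it from the theory of universal K-matrices.
We give a short elementary proof of this boundary factorization identity, valid for all values of the parameters.
Its two sides solve the same reflection equation, and an expansion to first order shows that this equation has only one normalized weight-preserving solution.
The argument needs neither universal K-matrices nor explicit formulas for the R-operators in the identity.
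\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Following Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ97,BLZ99}, Baxter's Q-operators \cite{Ba72} for the closed XXZ chain are built from two q-oscillator representations $\vrho$, $\brho$ of the Borel subalgebra $\uqbp \subset \uq$.
The transfer matrix of an evaluation Verma module $\ups$, which depends on a parameter $\mu \in \C$, then factorizes as
\[
\mathcal T_\mu(z) \; \propto \; \mathcal Q(q^{-\mu/2}z) \, \overline{\mathcal Q}(q^{\mu/2}z).
\]
Khoroshkin and Tsuboi \cite{KT14} express the reason for this as an isomorphism of $\uqbp$-modules
\begin{equation} \label{O:intro}
\cO \colon \vrho_{q^{-\mu/2}} \ot \brho_{q^{\mu/2}} \longrightarrow \ups \ot \phi,
\end{equation}
where $\phi$ is an auxiliary representation and subscripts indicate grading shifts.

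For an open chain, each representation must also carry a K-operator, that is, a solution of the reflection equation \cite{Ch84,Sk88}.
Q-operators for diagonal boundaries were developed in \cite{FS15} for the XXX chain and in \cite{BT18,VW20,Ts21} for the XXZ chain; for the noncompact $SL(2,\C)$ chain see \cite{KA26}.
In answer to a question from \cite{BT18}, Cooper, Vlaar and Weston \cite[Thm.~8.1]{CVW} showed that the K-operators are compatible with \eqref{O:intro}.
Their \emph{boundary factorization identity} reads
\begin{equation} \label{main:intro}
\cK_\ups(z)_1 \, \cR_{\ups\phi}(z^2) \, \cK_\phi(z)_2 \, \cO
= \cO \, \cK_\vrho(q^{-\mu/2}z)_1 \, \cR_{\vrho\brho}(z^2) \, \cK_\brho(q^{\mu/2}z)_2,
\end{equation}
where $\cR_{\ups\phi}$ and $\cR_{\vrho\brho}$ are normalized actions of the universal R-matrix.

We know of two proofs, both in \cite{CVW}.
The first rests on the existence of a universal K-matrix and on its coproduct formula, which come from the work of Appel and Vlaar \cite{AV22} on quantum Kac-Moody algebras, building on \cite{BW18,BK19}.
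The second, in \cite[Apps.~A--C]{CVW}, computes the two R-operators in closed form and then applies product formulas for q-exponentials.

\subsection{Present work}

We prove \eqref{main:intro} without any of these tools, see Theorem \ref{thm:main}.
The argument has three steps.
\begin{enumerate}
\item[(i)] After conjugation by $\cO$, the two products $\cK_1 \cR \, \cK_2$ in \eqref{main:intro} solve the same linear equation, namely the reflection equation for $\ups \ot \phi$ (Lemma \ref{lem:fusion}).
\item[(ii)] The lowest coefficient in $z$ of a weight-preserving solution is a module endomorphism, up to a fixed invertible factor (Lemma \ref{lem:unique}).
\item[(iii)] Every endomorphism of $\ups \ot \phi$ is a scalar, as a single q-commutator shows (Lemma \ref{lem:schur}).
\end{enumerate}
The difference of the two solutions annihilates the highest weight vector, so by (ii) and (iii) it is zero.
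Apart from the definitions of the representations, the only input is the list \eqref{R:first}--\eqref{R:psi} of standard properties of the universal R-matrix.

Step (i) is the classical fusion of K-operators \cite{KS92,MN92}, see also \cite[Sec.~4]{RSV16}.
Proving an identity by showing that both sides solve a linear equation with a unique solution is Jimbo's method \cite{Ji86}, which was adapted to boundaries in \cite{DM03}.
In \cite[Sec.~6]{CVW} the reflection equation is used in this way to compute the four individual K-operators.
What we add is the uniqueness statement for the tensor product, obtained in steps (ii) and (iii).
It holds although this module is reducible, and it uses only the action of the Borel subalgebra.

\subsection{Outline}

Section \ref{sec:R} collects the properties of the universal R-matrix, and Section \ref{sec:RE} carries out steps (i) and (ii) for arbitrary Borel representations.
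Section \ref{sec:reps} introduces the four representations and the intertwiner $\cO$, and contains step (iii).
In Section \ref{sec:K} we check that the K-operators solve the reflection equation.
The identity is proved in Section \ref{sec:main}, and Section \ref{sec:discussion} has some closing comments.

We define the K-operators by their explicit formulas, whereas \cite{CVW} introduces them as actions of the universal K-matrix.
Appendix \ref{app:universal} shows that the two definitions agree, again without the coproduct formula.
The main text does not depend on it.

\section{The universal R-matrix of quantum affine $\mathfrak{sl}_2$} \label{sec:R}

This section fixes the conventions, which match those of \cite{CVW}.
Let $q = \exp(\epsilon)$ not be a root of unity, write $q^x = \exp(\epsilon x)$, and set
\[
p = q^2, \qquad c = q^{-1}-q.
\]
Throughout, $z$ is a formal variable.

\subsection{Level-0 representations}

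The Hopf algebra $\uq$ has generators $e_i$, $f_i$, $k_i^{\pm1}$ ($i \in \{0,1\}$) subject to the Drinfeld-Jimbo relations, with $k_i e_i = p\, e_i k_i$, $[e_i,f_i] = (k_i-k_i^{-1})/(q-q^{-1})$ and
\[
\Delta(e_i) = e_i \ot 1 + k_i \ot e_i, \qquad \Delta(f_i) = f_i \ot k_i^{-1} + 1 \ot f_i, \qquad \Delta(k_i) = k_i \ot k_i.
\]
The Borel subalgebras are $\uqbp = \langle e_i, k_i^{\pm1} \rangle$ and $\uqbm = \langle f_i, k_i^{\pm1} \rangle$.
They are interchanged by the algebra involution $\psi$ given by
\[
\psi(e_i) = f_{1-i}, \qquad \psi(f_i) = e_{1-i}, \qquad \psi(k_i) = k_{1-i}^{-1}.
\]
The grading shift $\Sigma_s$ sends $(e_i,f_i,k_i)$ to $(s e_i, s^{-1} f_i, k_i)$, and for a representation $\pi$ we put $\pi_s = \pi \circ \Sigma_s$.

All our representations are \emph{level-0}.
By this we mean that they come with a diagonalizable operator $H$ such that $k_1 = k_0^{-1}$ acts as $q^H$, the generators $e_1$, $f_0$ raise the eigenvalue of $H$ by $2$, and $e_0$, $f_1$ lower it by $2$.
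On a tensor product, $H$ is $H \ot 1 + 1 \ot H$.
Intertwiners are required to commute with $H$, and an \emph{endomorphism} is an intertwiner from a representation to itself.
We often use the same symbol for a generator and its action.

The two-dimensional representation $\Pi$ of $\uq$ is given by
\[
\Pi(e_0) = \Pi(f_1) = \begin{pmatrix} 0&0\\1&0 \end{pmatrix}, \qquad
\Pi(e_1) = \Pi(f_0) = \begin{pmatrix} 0&1\\0&0 \end{pmatrix}, \qquad H = \diag(1,-1),
\]
so that $\Pi \circ \psi = \Pi$.
Operators on $V \ot \C^2$ are written as $2 \times 2$ matrices with entries in $\End(V)$.

\subsection{Properties of the universal R-matrix}

We recall the following from \cite[Sec.~13]{Dr86} and \cite[Ch.~4]{Lu94}, see also \cite[Sec.~4]{FR92}.
The grading-shifted universal R-matrix $\cR(z) = (\Sigma_z \ot \mathrm{id})(\cR)$ acts on tensor products of level-0 representations as
\[
\cR(z) = \Xi(z) \, q^{-H \ot H/2}, \qquad \Xi(z) = \sum_{n \ge 0} z^n \, \Xi_n.
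\]
Here $\Xi_n$ is a finite linear combination of tensors $e_{i_1} \cdots e_{i_n} \ot f_{j_1} \cdots f_{j_n}$, with $(j_1,\dots,j_n)$ a rearrangement of $(i_1,\dots,i_n)$.
In particular, $\cR(z)$ commutes with $H$.
It satisfies
\begin{gather}
\label{R:first} \Xi(z) = 1 + cz \, (e_0 \ot f_0 + e_1 \ot f_1) + O(z^2), \\
\label{R:intw} \Xi(z) \, (z e_i \ot k_i^{-1} + 1 \ot e_i) = (z e_i \ot k_i + 1 \ot e_i) \, \Xi(z), \\
\label{R:coproduct} (\Delta \ot \mathrm{id})(\cR(z)) = \cR(z)_{13} \, \cR(z)_{23}, \\
\label{R:YBE} \cR(z_1)_{12} \, \cR(z_1z_2)_{13} \, \cR(z_2)_{23} = \cR(z_2)_{23} \, \cR(z_1z_2)_{13} \, \cR(z_1)_{12}, \\
\label{R:psi} (\psi \ot \psi)(\cR(z)) = \cR(z)_{21}.
\end{gather}
Equation \eqref{R:intw} is the axiom $\cR \Delta(e_i) = \Delta^{\rm op}(e_i) \cR$ with the Cartan factor removed.
Equation \eqref{R:psi} combines the symmetries of $\cR$ under the Chevalley involution and the diagram automorphism.

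\subsection{L-operators and R-operators}

For representations $\pi$, $\pi'$ of $\uqbp$ put
\[
L_\pi(z) = (\pi \ot \Pi)(\cR(z)), \qquad R_{\pi\pi'}(z) = \big(\pi \ot (\pi' \circ \psi)\big)(\cR(z)).
\]
The form of $\Xi_n$ and \eqref{R:coproduct} give, for $s,s' \in \C^\times$,
\begin{equation} \label{L:basic}
L_{\pi_s}(z) = L_\pi(sz), \qquad R_{\pi_s \pi'_{s'}}(z) = R_{\pi\pi'}(ss'z), \qquad L_{\pi \ot \pi'}(z) = L_\pi(z)_{13} \, L_{\pi'}(z)_{23},
\end{equation}
and \eqref{R:first} gives
\begin{equation} \label{L:first}
L_\pi(z) = \begin{pmatrix} q^{-H/2} & cz \, e_0 \, q^{H/2} \\ cz \, e_1 \, q^{-H/2} & q^{H/2} \end{pmatrix} + O(z^2).
\end{equation}
By \eqref{R:psi} and $\Pi \circ \psi = \Pi$ we have $(\Pi \ot (\pi' \circ \psi))(\cR(z)) = L_{\pi'}(z)_{21}$.
Hence \eqref{R:YBE}, evaluated in $\pi \ot \Pi \ot (\pi' \circ \psi)$ and with the last two tensor factors swapped, becomes
\begin{equation} \label{LRL}
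L_\pi(z_1)_{13} \, R_{\pi\pi'}(z_1z_2)_{12} \, L_{\pi'}(z_2)_{23} = L_{\pi'}(z_2)_{23} \, R_{\pi\pi'}(z_1z_2)_{12} \, L_\pi(z_1)_{13}.
\end{equation}

\section{The reflection equation for Borel representations} \label{sec:RE}

In this section $\pi$ and $\pi'$ are arbitrary level-0 representations of $\uqbp$.
Fix $\xi \in \C^\times$.
For $t \in \C^\times$, the diagonal K-matrix of the XXZ chain is
\[
K_\Pi(t) = \diag(\kappa_1,\kappa_2), \qquad \kappa_1 = \xi t^2 - 1, \qquad \kappa_2 = \xi - t^2.
\]
With $z_\pm = t^{\pm 1} z$ and $\sigma = t^{-1}-t^3$ we have
\begin{equation} \label{kappa}
z_+ z_- = z^2, \qquad \kappa_2 z_+ - \kappa_1 z_- = \sigma z, \qquad \kappa_1 z_+ - \kappa_2 z_- = -\xi \sigma z.
\end{equation}

\begin{defn}
For $\pi$ acting on $V$, let $\RE_\pi$ be the set of all $X(z) \in \End(V)[[z]]$ which commute with $H$ and satisfy the \emph{reflection equation}
\begin{equation} \label{RE}
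L_\pi(z_-) \, X(z) \, L_\pi(z_+) \, K_\Pi(t) = K_\Pi(t) \, L_\pi(z_+) \, X(z) \, L_\pi(z_-) \qquad \text{for all } t \in \C^\times.
\end{equation}
\end{defn}

This set is a $\C[[z]]$-module.
By \eqref{L:basic}, if $X(z) \in \RE_\pi$ then $X(sz) \in \RE_{\pi_s}$.
Moreover, conjugation by an invertible intertwiner from $\pi$ to $\pi'$ takes $L_\pi$ to $L_{\pi'}$, and hence $\RE_\pi$ to $\RE_{\pi'}$.

\subsection{Fusion}

We include the usual argument, cf.~\cite{KS92,MN92}.

\begin{lemma} \label{lem:fusion}
If $X(z) \in \RE_\pi$ and $Y(z) \in \RE_{\pi'}$, then $X(z)_1 \, R_{\pi\pi'}(z^2) \, Y(z)_2 \in \RE_{\pi \ot \pi'}$.
\end{lemma}

\begin{proof}
Each of the three factors commutes with $H$.
Abbreviate
\begin{gather*}
X = X(z)_1, \qquad Y = Y(z)_2, \qquad K = K_\Pi(t)_3, \qquad R = R_{\pi\pi'}(z^2)_{12}, \\
L_1^\pm = L_\pi(z_\pm)_{13}, \qquad L_2^\pm = L_{\pi'}(z_\pm)_{23}.
\end{gather*}
Then $L_{\pi \ot \pi'}(z_\pm) = L_1^\pm L_2^\pm$, and \eqref{LRL} says that $L_1^\pm R L_2^\mp = L_2^\mp R L_1^\pm$.
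Since operators acting in different tensor factors commute,
\begin{align*}
L_1^- L_2^- \, (XRY) \, L_1^+ L_2^+ K
&= L_1^- X \, (L_2^- R L_1^+) \, Y L_2^+ K \\
&= L_1^- X L_1^+ R \, (L_2^- Y L_2^+ K) && \text{by \eqref{LRL}} \\
&= (L_1^- X L_1^+ K) \, R L_2^+ Y L_2^- && \text{by \eqref{RE} for } Y \\
&= K L_1^+ X \, (L_1^- R L_2^+) \, Y L_2^- && \text{by \eqref{RE} for } X \\
&= K L_1^+ L_2^+ \, (XRY) \, L_1^- L_2^- && \text{by \eqref{LRL}.} \qedhere
\end{align*}
\end{proof}

\subsection{Uniqueness}

Choose a logarithm of $-\xi$ and consider the invertible operator
\begin{equation} \label{G}
G = (-\xi)^{-H/2} \, q^{-H^2/4}.
\end{equation}
On an eigenvector of $H$ one sees at once that
\begin{equation} \label{G:conj}
G e_0 G^{-1} = -\xi \, q^{H+1} e_0, \qquad G^{-1} e_1 G = -\xi \, e_1 q^{H+1}.
\end{equation}

\begin{lemma} \label{lem:unique}
Suppose that every endomorphism of $\pi$ is a scalar.
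If $X(z) \in \RE_\pi$ annihilates a nonzero vector $w \in V$, then $X(z) = 0$.
\end{lemma}

\begin{proof}
Otherwise $X(z) = z^n Y + O(z^{n+1})$ with $Y \ne 0$, $Yw = 0$ and $[H,Y]=0$.
Choose $t$ with $\sigma \ne 0$, insert \eqref{L:first} into \eqref{RE}, and compare the coefficients of $z^{n+1}$ in the off-diagonal entries.
The next coefficient of $X(z)$ does not occur there, because $L_\pi(0)$ and $K_\Pi(t)$ are diagonal matrices.
The entries $(1,2)$ and $(2,1)$ give
\begin{align*}
(\kappa_2 t - \kappa_1 t^{-1}) \, q^{-H/2} Y e_0 \, q^{H/2} &= (\kappa_1 t - \kappa_2 t^{-1}) \, e_0 \, q^{H/2} Y q^{H/2}, \\
(\kappa_2 t - \kappa_1 t^{-1}) \, e_1 q^{-H/2} Y q^{-H/2} &= (\kappa_1 t - \kappa_2 t^{-1}) \, q^{H/2} Y e_1 q^{-H/2}.
\end{align*}
By \eqref{kappa} the scalar factors are $\sigma$ on the left and $-\xi\sigma$ on the right.
Therefore
\[
Y e_0 = -\xi \, q^{H+1} e_0 Y, \qquad e_1 Y = -\xi \, Y e_1 q^{H+1}.
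\]
By \eqref{G:conj}, this says that $G^{-1}Y = YG^{-1}$ commutes with $e_0$ and $e_1$.
It also commutes with $H$, so it is an endomorphism and hence a nonzero scalar.
Thus $Y$ is invertible, which contradicts $Yw=0$.
\end{proof}

\section{Oscillator representations and their intertwiners} \label{sec:reps}

\subsection{The four representations}

Let $W$ have the basis $(w_j)_{j \ge 0}$, put $w_{-1}=0$, and define
\[
D w_j = j w_j, \qquad a w_j = w_{j-1}, \qquad \adag w_j = (1-p^{j+1}) w_{j+1}, \qquad \badag w_j = (1-p^{-j-1}) w_{j+1}.
\]
Fix $\mu \in \C$.
The representations $\ups$, $\phi$, $\vrho$, $\brho$ of $\uqbp$ on $W$ (see \cite{KT14} and \cite[Sec.~4.4]{CVW}) are given by $H = h - 2D$ and the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|cc}
\pi & (1-p)\,e_0 & (1-p)\,e_1 & h & \alpha & \beta \\ \hline
\ups & \adag & p \, a \, (q^{-\mu} - q^{\mu} p^{-D}) & \mu-1 & q^{-\mu} & q^{\mu} \\
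\phi & 0 & q\,a & -\mu-1 & 0 & 0 \\
\vrho & \adag & p\,a & 0 & 1 & 0 \\
\brho & p\,\badag & a & -2 & 0 & 1
\end{array}
\]
The last two columns allow us to treat all cases together.
Indeed, since $c^2 = (1-p)^2/p$, in each of them
\begin{equation} \label{tau}
c^2 e_0 e_1 = \tau(D), \qquad c^2 e_1 e_0 = \tau(D+1), \qquad \text{where } \tau(j) = (1-p^j)(\alpha - \beta p^{-j}).
\end{equation}
On $W \ot W$, the subscripts in $a_1$, $D_2$, etc.~indicate the tensor factor.
In $\ups \ot \phi$ we have $H = -2(D_1+D_2+1)$ and
\begin{equation} \label{upsphi}
(1-p)\, e_0 = \adag_1, \qquad (1-p)\, e_1 = p q^{-\mu} a_1 + q^{\mu} \big( p^{-D_1} a_2 - p \, a_1 p^{-D_1} \big).
\end{equation}

\subsection{Endomorphisms}

\begin{lemma} \label{lem:schur}
Every endomorphism of $\ups$, $\phi$, $\vrho$, $\brho$ or $\ups \ot \phi$ is a scalar.
\end{lemma}

\begin{proof}
An endomorphism of one of the first four representations commutes with $D$, so it is diagonal.
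It also commutes with $\adag$ or with $a$, so it is a scalar.

For $\ups \ot \phi$, consider $p\, e_1 e_0 - e_0 e_1$.
The term of \eqref{upsphi} containing $a_2$ drops out of it, because $p^{1-D} \adag = \adag p^{-D}$.
Hence, by \eqref{tau} for $\ups$,
\[
c^2 (p\, e_1 e_0 - e_0 e_1) = p\, \tau(D_1+1) - \tau(D_1) = (p-1)(q^{\mu} + q^{-\mu}) + (1-p^2) \, q^{-\mu} p^{D_1}.
\]
An endomorphism therefore commutes with $p^{D_1}$ as well as with $D_1+D_2$.
As $p$ is not a root of unity, it multiplies each $w_j \ot w_m$ by a scalar $\zeta_{j,m}$.
Commutation with $e_0$ gives $\zeta_{j+1,m} = \zeta_{j,m}$.
Since $e_1$ sends $w_0 \ot w_{m+1}$ to a nonzero multiple of $w_0 \ot w_m$, we also have $\zeta_{0,m+1} = \zeta_{0,m}$.
\end{proof}

\subsection{The intertwiner $\cO$}

Write $(y;p)_n = \prod_{i=0}^{n-1}(1-yp^i)$ and define
\[
\cO = \cE^{-1} q^{\mu(D_1-D_2)/2}, \qquad \cE = \sum_{n \ge 0} \frac{(p \, a_1 \badag_2)^n}{(p;p)_n}.
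\]
On each eigenspace of $D_1+D_2$ the sum is finite and unipotent.
Hence $\cO$ is a well-defined invertible operator which commutes with $D_1+D_2$ and fixes $w_0 \ot w_0$.
The next result is due to Khoroshkin and Tsuboi \cite[Sec.~4]{KT14}; the verification is essentially that of \cite[Sec.~4.5]{CVW}.

\begin{lemma} \label{lem:O}
The operator $\cO$ is an intertwiner from $\vrho_{q^{-\mu/2}} \ot \brho_{q^{\mu/2}}$ to $\ups \ot \phi$.
\end{lemma}

\begin{proof}
The two representations have the same $H$.
Conjugating the first one by $q^{\mu(D_1-D_2)/2}$, we obtain
\begin{equation} \label{rhorho}
(1-p)\, e_0 = \adag_1 + p^{D_1+1} \badag_2, \qquad (1-p)\, e_1 = p q^{-\mu} a_1 + q^{\mu} p^{-D_1} a_2.
\end{equation}
We must show that conjugation by $\cE$ turns \eqref{upsphi} into \eqref{rhorho}.
Since $\cE$ commutes with $a_1$, this amounts to
\begin{equation} \label{E:comm}
[\cE, \adag_1] = p^{D_1+1} \badag_2 \, \cE, \qquad [\cE, p^{-D_1} a_2] = p \, \cE \, a_1 p^{-D_1}.
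\end{equation}
For $n \ge 1$, acting on basis vectors gives $p^{-D} a^n = p^n a^n p^{-D}$ and
\[
[a^n, \adag] = (1-p^n) \, p^D a^{n-1}, \qquad (\badag)^n a - p^n a (\badag)^n = (1-p^n) (\badag)^{n-1}.
\]
So $x = a_1 \badag_2$ satisfies
\[
[x^n, \adag_1] = (1-p^n) \, p^{D_1} \badag_2 \, x^{n-1}, \qquad [x^n, p^{-D_1} a_2] = (1-p^n) \, x^{n-1} a_1 p^{-D_1}.
\]
Multiplying by $p^n/(p;p)_n$ and summing over $n$ yields \eqref{E:comm}.
\end{proof}

\section{K-operators} \label{sec:K}

In this section $\pi \in \{\ups,\phi,\vrho,\brho\}$.
The K-operator $\cK_\pi(z) \in \End(W)[[z]]$ is defined by
\begin{equation} \label{K:def}
\cK_\pi(z) \, w_j = (-\xi q^{h-j})^j \prod_{i=1}^{j} \frac{1 - \xi^{-1} \alpha p^{i} z^2}{1 - \xi \beta p^{-i} z^2} \; w_j.
\end{equation}
These operators go back to \cite{BT18}.
Substituting from the table gives the formulas of \cite[Lem.~6.1]{CVW}:
\begin{align*}
\cK_\ups(z) &= z^{-2D} \frac{(q^{2-\mu}\xi^{-1}z^2;p)_D}{(q^{2-\mu}\xi^{-1}z^{-2};p)_D}, &
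\cK_\phi(z) &= (-q^{-\mu-D-1}\xi)^D, \\
\cK_\vrho(z) &= (-q^{-D}\xi)^D (p\xi^{-1}z^2;p)_D, &
\cK_\brho(z) &= (qz^2)^{-D} (p\xi^{-1}z^{-2};p)_D^{-1}.
\end{align*}
All we need to know about them is that they fix $w_0$ and lie in $\RE_\pi$.
This is known, but to remain self-contained we check it, starting with the familiar form of the L-operators.

\subsection{Explicit L-operators}

\begin{lemma} \label{lem:L}
Up to a factor in $\C[[z]]$, the operator $L_\pi(z)$ equals $M(z) \, q^{-H \ot H/2}$, where
\[
M(z) = \begin{pmatrix} 1 - \beta p^{-D} z^2 & cz\, e_0 \\ cz\, e_1 & 1 - \alpha p^{D+1} z^2 \end{pmatrix}.
\]
\end{lemma}

\begin{proof}
In $\pi \ot \Pi$, the equations \eqref{R:intw} for an unknown $N$ in place of $\Xi(z)$ read
\[
N \begin{pmatrix} qze_0 & 0 \\ 1 & q^{-1}ze_0 \end{pmatrix} = \begin{pmatrix} q^{-1}ze_0 & 0 \\ 1 & qze_0 \end{pmatrix} N, \quad
N \begin{pmatrix} q^{-1}ze_1 & 1 \\ 0 & qze_1 \end{pmatrix} = \begin{pmatrix} qze_1 & 1 \\ 0 & q^{-1}ze_1 \end{pmatrix} N.
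\]
For $N = M(z)$ they reduce, entry by entry, to $p^D e_0 = e_0 p^{D+1}$, $e_1 p^D = p^{D+1} e_1$ and $qc\,[e_1,e_0] = \alpha p^{D+1} - \beta p^{-D}$.
The last relation follows from \eqref{tau}, so $M(z)$ is a solution.

Both $\Xi(z)$ and $M(z)$ commute with $H$, and $w = w_0 \ot \binom10$ spans an eigenspace of $H$.
Since $M(z) w = (1-\beta z^2) w$, there is $\gamma \in \C[[z]]$ such that the solution $N = \Xi(z) - \gamma M(z)$ annihilates $w$.
Suppose that $N \ne 0$.
Its lowest coefficient commutes with $1 \ot e_0$ and $1 \ot e_1$, so it has the form $Y \ot 1$ with $Y \neq 0$, $[H,Y]=0$ and $Yw_0=0$.
At the next order in $z$, the trace of \eqref{R:intw} over $\C^2$ gives $(q+q^{-1})[Y,e_i]=0$.
By Lemma \ref{lem:schur}, $Y$ is a scalar, which is a contradiction.
\end{proof}

\subsection{The reflection equation for the K-operators}

\begin{prop} \label{prop:K}
The operator $\cK_\pi(z)$ is the unique element of $\RE_\pi$ which fixes $w_0$.
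\end{prop}

\begin{proof}
Uniqueness follows from Lemmas \ref{lem:unique} and \ref{lem:schur}.
By Lemma \ref{lem:L}, in checking \eqref{RE} we may replace $L_\pi(z)$ by the matrix $\big( \begin{smallmatrix} A(z) & zB \\ zC & A'(z) \end{smallmatrix} \big)$.
Here $B = c\, e_0 q^{H/2}$ and $C = c\, e_1 q^{-H/2}$, while $A(z)$ and $A'(z)$ multiply $w_j$ by
\[
A_j(z) = q^{j-h/2}(1-\beta p^{-j}z^2), \qquad A'_j(z) = q^{h/2-j}(1-\alpha p^{j+1}z^2).
\]
Let $X w_j = x_j w_j$.
The diagonal entries of \eqref{RE} hold automatically, since $A(z_-)XA(z_+) + z^2 BXC$ and $A'(z_-)XA'(z_+) + z^2 CXB$ are symmetric in $z_+$ and $z_-$.
The entry $(2,1)$ annihilates $w_0$ on both sides.
The entry $(1,2)$ applied to $w_j$, and the entry $(2,1)$ applied to $w_{j+1}$, both hold provided that
\[
\big( \kappa_2 z_+ A_{j+1}(z_-) - \kappa_1 z_- A_{j+1}(z_+) \big) x_{j+1} = \big( \kappa_1 z_+ A'_j(z_-) - \kappa_2 z_- A'_j(z_+) \big) x_j.
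\]
By \eqref{kappa}, this is $\sigma z\, q^{j+1-h/2}$ times the equation
\begin{equation} \label{K:rec}
(1 - \xi\beta p^{-j-1} z^2) \, x_{j+1} = -\xi q^{h-2j-1} (1 - \xi^{-1}\alpha p^{j+1} z^2) \, x_j,
\end{equation}
whose solution with $x_0=1$ is \eqref{K:def}.
\end{proof}

\section{The boundary factorization identity} \label{sec:main}

The vector $w_0 \ot w_0$ spans an eigenspace of $H$, so $R_{\ups\phi}(z)$ and $R_{\vrho\brho}(z)$ multiply it by invertible power series.
As in \cite[Sec.~5.2]{CVW}, let $\cR_{\ups\phi}(z)$ and $\cR_{\vrho\brho}(z)$ be their scalar multiples which fix $w_0 \ot w_0$.

\begin{thrm} \label{thm:main}
Let $q \in \C^\times$ not be a root of unity.
For all $\mu \in \C$ and $\xi \in \C^\times$, the following identity holds in $\End(W \ot W)[[z]]$:
\begin{equation} \label{main}
\cK_\ups(z)_1 \, \cR_{\ups\phi}(z^2) \, \cK_\phi(z)_2 \, \cO
= \cO \, \cK_\vrho(q^{-\mu/2}z)_1 \, \cR_{\vrho\brho}(z^2) \, \cK_\brho(q^{\mu/2}z)_2.
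\end{equation}
\end{thrm}

\begin{proof}
Put $s = q^{\mu/2}$.
By \eqref{L:basic}, the R-operator of the pair $(\vrho_{1/s},\brho_s)$ is $R_{\vrho\brho}(z)$.
Hence Proposition \ref{prop:K} and Lemma \ref{lem:fusion} give
\begin{align*}
X &:= \cK_\ups(z)_1 \, \cR_{\ups\phi}(z^2) \, \cK_\phi(z)_2 \in \RE_{\ups \ot \phi}, \\
X' &:= \cK_\vrho(z/s)_1 \, \cR_{\vrho\brho}(z^2) \, \cK_\brho(sz)_2 \in \RE_{\vrho_{1/s} \ot \brho_s}.
\end{align*}
By Lemma \ref{lem:O}, the difference $X - \cO X' \cO^{-1}$ lies in $\RE_{\ups \ot \phi}$.
It annihilates $w_0 \ot w_0$, since every factor fixes this vector.
By Lemmas \ref{lem:schur} and \ref{lem:unique} it is zero.
\end{proof}

The identity for the left boundary \cite[Thm.~8.2]{CVW} follows in the same way as there.
For $\tilde\xi \in \C^\times$, put $\widetilde\cK_\pi(z) = \cK_\pi(qz)^{-1}|_{\xi \mapsto \tilde\xi^{-1}}$ and $\widetilde\cR_{\pi\pi'}(z) = \cR_{\pi\pi'}(q^2z)^{-1}$.

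\begin{crl}
We have
\[
\widetilde\cK_\brho(q^{\mu/2}z)_2 \, \widetilde\cR_{\vrho\brho}(z^2) \, \widetilde\cK_\vrho(q^{-\mu/2}z)_1 \, \cO^{-1}
= \cO^{-1} \, \widetilde\cK_\phi(z)_2 \, \widetilde\cR_{\ups\phi}(z^2) \, \widetilde\cK_\ups(z)_1.
\]
\end{crl}

\begin{proof}
Substitute $qz$ for $z$ and $\tilde\xi^{-1}$ for $\xi$ in \eqref{main}, and take inverses.
\end{proof}

\section{Discussion} \label{sec:discussion}

In \cite{CVW}, the fused operator $\cK_1 \cR \, \cK_2$ is compatible with intertwiners because it represents the coproduct of a universal element.
Here it is compatible with them because it is the only normalized solution of an equation which intertwiners preserve.
Lemmas \ref{lem:fusion} and \ref{lem:unique} make no reference to q-oscillators.
They therefore give an identity of the same shape, up to a scalar, for any isomorphism between tensor products of level-0 representations, provided that the factors have invertible K-operators and the product has only scalar endomorphisms and a one-dimensional weight space.
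On the other hand, Lemma \ref{lem:unique} does use that $K_\Pi(t)$ is diagonal, so we make no claim about non-diagonal boundaries.

\appendix

\section{Comparison with the universal K-matrix} \label{app:universal}

In \cite[Secs.~3.3 and 6.1]{CVW}, the K-operator of $\pi \in \{\ups,\phi,\vrho,\brho\}$ is introduced as the multiple of $\pi(\cK(z))$ which fixes $w_0$.
Here $\cK(z) = \Sigma_z(\cK)$, and $\cK$ is the universal K-matrix of the augmented q-Onsager algebra \cite[Sec.~9.7]{AV22}.
We show that this operator is \eqref{K:def}.
We use neither the coproduct formula nor the reflection equation for $\cK$, but only the following defining properties.
\begin{enumerate}
\item[(a)] $\cK$ is the product of a Cartan factor and a series $\Upsilon = 1 + \sum_{n \ge 1} \Upsilon_n$.
On each of the four representations, the Cartan factor acts as a nonzero multiple of the operator $G$ in \eqref{G}.
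The term $\Upsilon_n$ is $(k_0k_1)^{-n}$ times a linear combination of words with $n$ letters $e_0$ and $n$ letters $e_1$.
\item[(b)] $\cK \, b = \psi(b) \, \cK$ for $b = e_0 - q^{-1}\xi^{-1} k_0 f_1$.
\end{enumerate}
The idea of passing from Verma modules to the oscillator representations is taken from \cite{BT18}, where it is implemented by limits.

\begin{prop}
For $\pi \in \{\ups,\phi,\vrho,\brho\}$, the multiple of $\pi(\cK(z))$ which fixes $w_0$ is $\cK_\pi(z)$.
\end{prop}

\begin{proof}
By (a), $\pi(\cK(z))$ is diagonal.
We must show that its eigenvalues $x_j$ satisfy \eqref{K:rec}.
Consecutive eigenvalues of $G$ have the ratio $-\xi q^{h-2j-1}$.
So, in terms of the eigenvalues $y_j$ of $\pi(\Sigma_z(\Upsilon))$, the claim is that
\begin{equation} \label{y:rec}
(1 - \xi\beta p^{-j-1} z^2) \, y_{j+1} = (1 - \xi^{-1}\alpha p^{j+1} z^2) \, y_j.
\end{equation}

The Verma module $\ups$ extends to $\uq$ by $\ups(f_i) = \ups(e_{1-i})$, and then $\ups \circ \psi = \ups$.
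Hence (b) gives $\ups(\cK(z)) \, \ups_z(b) = \ups_{1/z}(b) \, \ups(\cK(z))$.
Applied to $w_j$, this reads
\[
(z - z^{-1} \xi^{-1} q^{-\mu} p^{j+1}) \, x_{j+1} = (z^{-1} - z \, \xi^{-1} q^{-\mu} p^{j+1}) \, x_j,
\]
which becomes \eqref{K:rec} on multiplication by $-\xi q^{\mu} p^{-j-1} z$.
Thus \eqref{y:rec} holds for $\ups$, for every $\mu \in \C$.

Now let $\pi$ be any of the four representations.
A word with $n$ letters $e_0$ and $n$ letters $e_1$ moves the index of $w_j$ along a closed path in $\Z$.
Each step from $i-1$ to $i$ can be paired with a step from $i$ to $i-1$, and by \eqref{tau} such a pair contributes the factor $c^{-2}\tau(i)$.
A path which reaches $-1$ contributes zero, in agreement with $\tau(0)=0$.
Since $\tau(i)$ is linear in $(\alpha,\beta)$, the coefficient of $z^{2n}$ in $y_j$ is the value at $(\alpha,\beta)$ of a homogeneous polynomial of degree $n$ which depends on neither $\pi$ nor $\mu$.

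The coefficient of $z^{2n}$ in \eqref{y:rec} is therefore an equality between two homogeneous polynomials of degree $n$.
It holds at all points $(q^{-\mu},q^{\mu})$, and these lie on infinitely many lines through the origin.
Hence it holds for all $(\alpha,\beta)$.
\end{proof}

\begin{thebibliography}{RSV16}

\bibitem[AV22]{AV22} A. Appel, B. Vlaar, \emph{Universal K-matrices for quantum Kac-Moody algebras}, Represent. Theory \textbf{26} (2022), 764--824.

\bibitem[Ba72]{Ba72} R. J. Baxter, \emph{Partition function of the eight-vertex lattice model}, Ann. Physics \textbf{70} (1972), 193--228.

\bibitem[BK19]{BK19} M. Balagovi\'c, S. Kolb, \emph{Universal K-matrix for quantum symmetric pairs}, J. Reine Angew. Math. \textbf{747} (2019), 299--353.

\bibitem[BLZ97]{BLZ97} V. Bazhanov, S. Lukyanov, A. Zamolodchikov, \emph{Integrable structure of conformal field theory II. Q-operator and DDV equation}, Comm. Math. Phys. \textbf{190} (1997), 247--278.

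\bibitem[BLZ99]{BLZ99} V. Bazhanov, S. Lukyanov, A. Zamolodchikov, \emph{Integrable structure of conformal field theory III. The Yang-Baxter relation}, Comm. Math. Phys. \textbf{200} (1999), 297--324.

\bibitem[BT18]{BT18} P. Baseilhac, Z. Tsuboi, \emph{Asymptotic representations of augmented q-Onsager algebra and boundary K-operators related to Baxter Q-operators}, Nuclear Phys. B \textbf{929} (2018), 397--437.

\bibitem[BW18]{BW18} H. Bao, W. Wang, \emph{A new approach to Kazhdan-Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[Ch84]{Ch84} I. Cherednik, \emph{Factorizing particles on a half-line and root systems}, Theoret. and Math. Phys. \textbf{61} (1984), 977--983.

\bibitem[CVW]{CVW} A. Cooper, B. Vlaar, R. Weston, \emph{A Q-operator for open spin chains II: boundary factorization}, arXiv:2301.03997.

\bibitem[DM03]{DM03} G. Delius, N. MacKay, \emph{Quantum group symmetry in sine-Gordon and affine Toda field theories on the half-line}, Comm. Math. Phys. \textbf{233} (2003), 173--190.

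\bibitem[Dr86]{Dr86} V. Drinfeld, \emph{Quantum groups}, Proceedings of the International Congress of Mathematicians (Berkeley, 1986), 798--820.

\bibitem[FR92]{FR92} I. Frenkel, N. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem[FS15]{FS15} R. Frassek, I. Sz\'ecs\'enyi, \emph{Q-operators for the open Heisenberg spin chain}, Nuclear Phys. B \textbf{901} (2015), 229--248.

\bibitem[Ji86]{Ji86} M. Jimbo, \emph{Quantum R matrix for the generalized Toda system}, Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem[KA26]{KA26} I. Kotikov, P. Antonenko, \emph{Baxter $\mathbb{Q}$-operator and Separation of Variables for BC-type open $SL(2,\mathbb{C})$ spin chain}, arXiv:2611.16105.

\bibitem[KS92]{KS92} P. Kulish, E. Sklyanin, \emph{Algebraic structures related to reflection equations}, J. Phys. A \textbf{25} (1992), 5963--5975.

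\bibitem[KT14]{KT14} S. Khoroshkin, Z. Tsuboi, \emph{The universal R-matrix and factorization of the L-operators related to the Baxter Q-operators}, J. Phys. A \textbf{47} (2014), 192003.

\bibitem[Lu94]{Lu94} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston, 1994.

\bibitem[MN92]{MN92} L. Mezincescu, R. Nepomechie, \emph{Fusion procedure for open chains}, J. Phys. A \textbf{25} (1992), 2533--2543.

\bibitem[RSV16]{RSV16} N. Reshetikhin, J. Stokman, B. Vlaar, \emph{Boundary quantum Knizhnik-Zamolodchikov equations and fusion}, Ann. Henri Poincar\'e \textbf{17} (2016), 137--177.

\bibitem[Sk88]{Sk88} E. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[Ts21]{Ts21} Z. Tsuboi, \emph{Universal Baxter TQ-relations for open boundary quantum integrable systems}, Nuclear Phys. B \textbf{963} (2021), 115286.

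\bibitem[VW20]{VW20} B. Vlaar, R. Weston, \emph{A Q-operator for open spin chains I: Baxter's TQ relation}, J. Phys. A \textbf{53} (2020), 245205.

\end{thebibliography}

\end{document}
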